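\documentclass[12pt,a4paper]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ip}[1]{\lfloor #1 \rfloor}
\newcommand{\Nb}{N_{[\,]}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Empirical processes and dependent multiplier bootstraps under optimal strong mixing conditions}
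\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A functional central limit theorem is proved for the sequential empirical process of a strongly mixing sequence, under the moment and mixing condition that is optimal for a single function. The bracketing entropy of the class may grow like $c\log^2(1/\eps)$. Thus, for a bounded class with polynomial bracketing numbers, $\alpha_r=O(r^{-b})$ with $b>1$ suffices, whatever the degree of the polynomial. The order $\log^2(1/\eps)$ is shown to be optimal at every polynomial mixing rate, and bracketing cannot be replaced by a Vapnik--Chervonenkis condition even when the mixing is geometric. The proofs rest on a substitute for Berbee's coupling derived from Grothendieck's theorem. The same conditions yield the validity of the dependent multiplier bootstrap, with applications to sequential $U$-processes and change-point tests.

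\medskip
\noindent{\it Keywords:} alpha mixing; bracketing entropy; change-point detection; Grothendieck's inequality; maximal inequality; $U$-processes.
\end{abstract}

\section{Introduction}

Limit theorems for $M$-estimators, rank statistics, $U$-statistics and change-point tests are commonly deduced from the weak convergence of an empirical process. Let $(X_i)_{i\in\Z}$ be a strictly stationary sequence with values in a measurable space and marginal law $P$. Let $\FF$ be a class of real measurable functions, write $Pf=\int f\,\dd P$, and consider
\begin{equation}\label{eq:Gn}
\G_n(s,f)=\frac1{\sqrt n}\sum_{i=1}^{\ip{ns}}\{f(X_i)-Pf\},\qquad (s,f)\in[0,1]\times\FF.
\end{equation}
For one bounded function $f$, the central limit theorem holds if the strong mixing coefficients satisfy $\alpha_r=O(r^{-b})$ with $b>1$ \citep{Ibr62}. The optimal condition for an unbounded $f$ is due to \citet{DMR94}; see also \citet{Bra97}. The aim of this work is to find out for which classes $\FF$ these one-function conditions remain sufficient, both for the weak convergence of $\G_n$ and for its resampling.

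Under the stronger assumption of absolute regularity ($\beta$-mixing), the answer has been known for thirty years. Essentially the same classes are admissible as for independent data, namely classes with a finite bracketing integral \citep{DMR95} and Vapnik--Chervonenkis (VC) classes \citep{ArcYu94}. Both results use Berbee's coupling. It replaces distant blocks of observations by independent ones outside a single event of small probability, and that event serves all functions at once.

No such coupling exists under strong mixing. Results for general classes have instead combined a moment inequality for one function with a union bound, so that larger classes require faster mixing. For a bounded class with $L^2$-bracketing numbers of order $\eps^{-V}$, the standard theorem of \citet{AndPol94} needs an exponent $b$ that grows at least linearly in $V$. Later refinements and sequential versions, such as those of \citet{Har05} and \citet{Moh20}, also tie the mixing rate to the size of the class. The condition $b>1$ was reached for classes with special structure, notably the orthants of $\R^d$ \citep{Rio17,Buc15}. Even for orthants, the dependent multiplier bootstrap of \citet{BucKoj16a} is established for $b>3+3d/2$.

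The two mixing notions are separated in the same way in the theory of $U$-statistics. The bootstrap theorems of \citet{BucKoj16b}, which were the starting point of this work, allow discontinuous kernels under $\beta$-mixing. Under strong mixing they need a continuity condition and an exponent larger than $3$. See \citet{DehWen10} for the origin of such conditions and \citet{Gir26} for a recent discussion.

We show that the dependence of the mixing rate on the class can be removed, and we determine how far this goes.
\begin{enumerate}[(a)]
\item The one-function condition implies the weak convergence of $\G_n$ whenever the bracketing entropy, in the norm attached to that condition, is at most $c_0\log^2(1/\eps)$. Here $c_0$ is an absolute constant. This covers polynomial bracketing numbers of every degree.
\item For every $b$, the conclusion fails for some bounded class with bracketing entropy $O\{\log^2(1/\eps)\}$. The theorem of \citet{DMR95} therefore does not extend to strong mixing in its full strength.
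\item The theorem of \citet{ArcYu94} does not extend either. For a class of VC dimension at most two and a geometrically mixing sequence, the uniform law of large numbers can be arbitrarily slow.
\end{enumerate}
To our knowledge, all three statements are new.

The main tool is the following observation. If two $\sigma$-fields have strong mixing coefficient $\alpha$, then, after an event of probability $\delta$ is discarded from each, all covariances between them are bounded as if their maximal correlation were $8\alpha/\delta$. The discarded events do not depend on the variables considered, so they can play the part of the exceptional event in Berbee's coupling. The observation follows from Grothendieck's factorization theorem. Grothendieck's inequality is known to give covariance bounds for strongly mixing Hilbert-valued variables \citep[see][]{Deh83}, and \citet{LeLevVer17} used the factorization to discard a few vertices of a sparse random graph. We combine it with two devices from the theory of $\rho$-mixing: interpolation \citep{BraBry85} and dyadic recursion for moments \citep{Sha95}. The chaining argument is that of \citet{Oss87}, with the norm of \citet{DMR95}.

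Section~\ref{sec:emp} contains a maximal inequality, the central limit theorem and the two counterexamples. Section~\ref{sec:boot} treats the dependent multiplier bootstrap and applies it to $U$-processes and change-point detection. Section~\ref{sec:con} lists some open questions. The proofs are given in four appendices.

\section{Empirical processes under strong mixing}\label{sec:emp}

\subsection{Definitions and notation}

For $\sigma$-fields $\cA$ and $\cB$, let
$$
\alpha(\cA,\cB)=\sup_{A\in\cA,\,B\in\cB}|\Pr(A\cap B)-\Pr(A)\Pr(B)|.
$$
Throughout, $1=\alpha_0\ge\alpha_1\ge\alpha_2\ge\dots$ are nonnegative numbers. A sequence $(Y_i)$ is said to be \emph{$(\alpha_r)$-mixing} if
$$
\alpha\{\sigma(Y_i:i\le k),\sigma(Y_i:i\ge k+r)\}\le\alpha_r\qquad\text{for all $k$ and all $r\ge1$}.
$$
Every subsequence of such a sequence is again $(\alpha_r)$-mixing.

For a real random variable $Y$, let $Q_Y(u)=\inf\{t\ge0:\Pr(|Y|>t)\le u\}$ and
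$$
\|Y\|_\alpha^2=\sum_{r=0}^\infty\int_0^{\alpha_r}Q_Y^2(u)\,\dd u .
$$
This defines a norm, which is monotone in $|Y|$ and dominates $\|Y\|_2$. We write $\|f\|_\alpha=\|f(X_0)\|_\alpha$. The condition of \citet{DMR94} for the central limit theorem is $\|f\|_\alpha<\infty$. By Rio's covariance inequality \citep[Theorem~1.1]{Rio17}, if $(X_i)$ is $(\alpha_r)$-mixing, the series
$$
\Gamma(f,g)=\sum_{k\in\Z}\Cov\{f(X_0),g(X_k)\}
$$
converges absolutely, with $|\Gamma(f,g)|\le8\|f\|_\alpha\|g\|_\alpha$.

The bracketing number $\Nb(\eps,\FF,\|\cdot\|)$ is the smallest number of brackets $\{f:l\le f\le u\}$ that cover $\FF$, where $l,u$ are real measurable functions of finite norm and $\|u-l\|\le\eps$. The empirical measure of $X_1,\dots,X_n$ is $P_n$. Weak convergence, denoted by $\leadsto$, and outer expectations are as in \citet{vdVW96}.

\subsection{A maximal inequality}

The first result does not require stationarity. It is proved in Appendix~\ref{app:max}.

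\begin{thm}[Maximal inequality]\label{thm:max}
There is an absolute constant $K\ge1$ with the following property. Let $Y_i=(Y_{i,1},\dots,Y_{i,N})$, $1\le i\le n$, be an $(\alpha_r)$-mixing sequence of random vectors with $|Y_{i,v}|\le B$ and $\|Y_{i,v}\|_\alpha\le\eps$ for all $i$ and $v$. If $m\in\{1,\dots,n\}$ satisfies $n\alpha_m\le m$, then
$$
\Ex\max_{v\le N}\max_{k\le n}\Big|\sum_{i=1}^k(Y_{i,v}-\Ex Y_{i,v})\Big|\le Ke^{K\sqrt{\log N}}\,(\sqrt n\,\eps+mB).
$$
\end{thm}

Suppose for instance that the variables are bounded and $\alpha_r=O(r^{-b})$ with $b>1$. The bound is then $n^{1/2+o(1)}$ for every dimension $N$ that is polynomial in $n$. The Fuk--Nagaev inequality of \citet[Theorem~6.2]{Rio17} and a union bound give this order only for $N$ up to about $n^{(b-1)/2}$.

\subsection{Weak convergence of $\G_n$ under strong mixing}

The next theorem is the main result. It is proved in Appendix~\ref{app:clt}, together with its corollary.

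\begin{thm}[Bracketing central limit theorem]\label{thm:clt}
There is an absolute constant $c_0>0$ with the following property. Let $(X_i)_{i\in\Z}$ be strictly stationary and $(\alpha_r)$-mixing with $\sum_r\alpha_r<\infty$, and assume that
\begin{equation}\label{eq:entropy}
\log\Nb(\eps,\FF,\|\cdot\|_\alpha)\le c_0\log^2(1/\eps)\qquad\text{for all sufficiently small }\eps>0 .
\end{equation}
Then $\G_n\leadsto\G$ in $\ell^\infty([0,1]\times\FF)$, where $\G$ is a tight centered Gaussian process with
$$
\Cov\{\G(s,f),\G(t,g)\}=(s\wedge t)\,\Gamma(f,g).
$$
\end{thm}

For $\FF=\{f\}$, condition~\eqref{eq:entropy} reduces to $\|f\|_\alpha<\infty$. The following two cases are easy to check in practice.

\begin{cor}\label{cor:examples}
Suppose that $|f|\le F$ for all $f\in\FF$, with $F$ real and measurable. Each of the following conditions implies~\eqref{eq:entropy}.
\begin{enumerate}[(i)]
\item $F\in L^p(P)$ for some $p\in(2,\infty]$, $\alpha_r=O(r^{-b})$ with $b(1-2/p)>1$, and
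$$
\log\Nb\{\eps,\FF,L^1(P)\}=o\{\log^2(1/\eps)\}\qquad\text{as }\eps\to0 .
$$
\item $\|F\|_\alpha<\infty$ and $\FF=\{f_\vartheta:\vartheta\in\Theta\}$, where $\Theta$ is a bounded subset of $\R^d$ and $|f_\vartheta-f_{\vartheta'}|\le\|\vartheta-\vartheta'\|F$.
\end{enumerate}
\end{cor}

Neither the dimension $d$ nor the degree of the bracketing numbers enters the mixing conditions. For example, $b>1$ suffices for the rectangles of $\R^d$ under any law $P$. It also suffices for the half-spaces of $\R^d$ when $P$ has a bounded density and a moment of some positive order.

\subsection{Optimality of the entropy condition}

The two following results are proved in Appendix~\ref{app:counter}. The first shows that $c_0$ in~\eqref{eq:entropy} cannot be replaced by an arbitrary constant, at any polynomial mixing rate.

\begin{prop}[The order $\log^2(1/\eps)$ is optimal]\label{prop:log2}
For every $b\ge2$, there are a strictly stationary $(\alpha_r)$-mixing sequence with $\alpha_r=r^{-b}$, $r\ge1$, and a countable class $\FF$ of $[0,1]$-valued functions, such that
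$$
\log\Nb(\eps,\FF,\|\cdot\|_\infty)=O\{\log^2(1/\eps)\}
$$
and
$$
\Pr\Big\{\sup_{f\in\FF}\G_n(1,f)\ge n^{1/4}/2\Big\}\ge1-e^{-1}\qquad\text{for all }n\ge2 .
$$
\end{prop}

The construction produces $N=\exp\{O(\log^2n)\}$ coordinates with values in $\{0,1\}$ for which the expectation in Theorem~\ref{thm:max} is of order $n$. Hence the factor $e^{K\sqrt{\log N}}$ in that theorem is optimal up to the value of $K$.

\begin{prop}[VC classes are not sufficient]\label{prop:vc}
Let $\lambda\in(0,1)$ and let $c_n\to0$ be positive numbers. There are a strictly stationary $(\alpha_r)$-mixing sequence on a countable set with $\alpha_r=\lambda^r$, and a countable class $\mathcal C$ of sets of VC dimension at most $2$, such that
$$
\Pr\Big\{\sup_{C\in\mathcal C}|P_n(C)-P(C)|\ge c_n\Big\}\ge1/2\qquad\text{for infinitely many }n.
$$
\end{prop}

\citet{AdaNob10} proved that countable VC classes obey the uniform law of large numbers for every stationary ergodic sequence. By Proposition~\ref{prop:vc}, geometric strong mixing adds no rate to that statement. Both of the above classes would satisfy the central limit theorem if $\alpha_r$ were replaced by the $\beta$-mixing coefficients.

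\section{A dependent multiplier bootstrap for $\G_n$}\label{sec:boot}

\subsection{Dependent multiplier results}

The multipliers are those of \citet{Buh93} and \citet{BucKoj16a,BucKoj16b}.

\begin{defn}\label{def:mult}
A \emph{dependent multiplier sequence} with bandwidth $\ell_n\to\infty$ is a strictly stationary sequence $(\xi_{i,n})_{i\ge1}$, independent of $(X_i)$, with the following properties:
\begin{enumerate}[(M1)]
\item $\Ex\xi_{1,n}=0$, and $\sup_n\Ex|\xi_{1,n}|^p<\infty$ for every $p\ge1$;
\item $(\xi_{i,n})_{i\le k}$ and $(\xi_{i,n})_{i>k+\ell_n}$ are independent for every $k$;
\item $\Ex(\xi_{i,n}\xi_{j,n})=\varphi\{(i-j)/\ell_n\}$, where $\varphi:\R\to[0,1]$ vanishes outside $[-1,1]$, is continuous at $0$ and satisfies $\varphi(0)=1$.
\end{enumerate}
\end{defn}

Fix an integer $M$ and take independent copies $(\xi^{(1)}_{i,n}),\dots,(\xi^{(M)}_{i,n})$ of such a sequence. The bootstrap replicates of~\eqref{eq:Gn} are
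$$
\hat\G_n^{(j)}(s,f)=\frac1{\sqrt n}\sum_{i=1}^{\ip{ns}}\xi_{i,n}^{(j)}\{f(X_i)-P_nf\},\qquad j\in\{1,\dots,M\}.
$$
Their validity needs no further assumption on the data. The proof is in Appendix~\ref{app:clt}.

\begin{prop}[Dependent multiplier bootstrap for $\G_n$]\label{prop:boot}
Assume the conditions of Theorem~\ref{thm:clt}, and let $\ell_n=O(n^{1/2-\eta})$ for some $\eta>0$. Then
$$
\big(\G_n,\hat\G_n^{(1)},\dots,\hat\G_n^{(M)}\big)\leadsto\big(\G,\G^{(1)},\dots,\G^{(M)}\big)
$$
in $\{\ell^\infty([0,1]\times\FF)\}^{M+1}$, where the components of the limit are independent and identically distributed.
\end{prop}

For the sequential empirical distribution function in $\R^d$, the requirement $b>3+3d/2$ is thus lowered to $b>1$.

\subsection{Applications to $U$-processes and change-point detection}

Let $\HH$ be a uniformly bounded class of symmetric measurable kernels of order two. For $h\in\HH$, put $\theta_h=\iint h\,\dd P\,\dd P$ and $h_1=\int h(\cdot,y)\,\dd P(y)-\theta_h$. Let $U_{h,k:l}$ be the $U$-statistic with kernel $h$ computed from $X_k,\dots,X_l$. With $k=\ip{ns}$, define
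$$
\U_n(s,h)=\frac k{\sqrt n}(U_{h,1:k}-\theta_h),\qquad
\D_n(s,h)=\frac{k(n-k)}{n^{3/2}}(U_{h,1:k}-U_{h,k+1:n}),
$$
each being zero when it involves a sample of fewer than two observations. The replicates are
$$
\hat\U_n^{(j)}(s,h)=\frac2{\sqrt n}\sum_{i=1}^{k}\xi_{i,n}^{(j)}\Big\{\frac1{n-1}\sum_{l\le n,\,l\ne i}h(X_i,X_l)-U_{h,1:n}\Big\}.
$$
For a single kernel, these are processes studied by \citet{BucKoj16b}. The following result is proved in Appendix~\ref{app:U}.

\begin{prop}[Sequential $U$-processes]\label{prop:U}
Assume that the conditions of Proposition~\ref{prop:boot} hold for the class $\FF$ of all sections $h(\cdot,y)$, $h\in\HH$. Then
$$
\big(\U_n,\hat\U_n^{(1)},\dots,\hat\U_n^{(M)}\big)\leadsto\big(\U,\U^{(1)},\dots,\U^{(M)}\big)
$$
in $\{\ell^\infty([0,1]\times\HH)\}^{M+1}$. The components of the limit are independent centered Gaussian processes, each with covariance $4(s\wedge t)\Gamma(h_1,h_1')$ between $(s,h)$ and $(t,h')$. Moreover,
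$$
\sup_{s,h}|\D_n(s,h)-\U_n(s,h)+s\,\U_n(1,h)|=o_{\Pr}(1).
$$
\end{prop}

The change-point statistic $\sup_{s,h}|\D_n(s,h)|$ can therefore be calibrated with the replicates $\sup_{s,h}|\hat\U_n^{(j)}(s,h)-s\,\hat\U_n^{(j)}(1,h)|$. One example is the kernel of Kendall's tau in $\R^d$, whose sections are unions of two orthants. Another is the family $\1(\|x-y\|_\infty\le t)$, $t\ge0$, whose sections are rectangles. In both cases $b>1$ is enough, with no smoothness assumption on $P$.

\section{Conclusion}\label{sec:con}

Strong mixing suffices for uniform central limit theorems, under the same moment and mixing condition as for one function, up to bracketing entropy of order $\log^2(1/\eps)$. At polynomial rates it does not suffice beyond that order, and it does not suffice for general VC classes even at geometric rates. Some questions remain open. We have not determined the best constant in~\eqref{eq:entropy}, nor how it may grow with $b$. For bounded classes with polynomial $L^1$-bracketing numbers, our results cover every $b>1$ but not every summable sequence $(\alpha_r)$. Finally, Proposition~\ref{prop:U} is restricted to bounded kernels.

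\appendix

\section{Proof of Theorem~\ref{thm:max}}\label{app:max}

In this appendix, $C$ is an absolute constant whose value may change. We use the maximal inequality of \citet[Theorem~3.1]{Rio17}: for every $(\alpha_r)$-mixing sequence of real variables, stationary or not,
\begin{equation}\label{eq:rio}
\Ex\max_{k\le n}\Big|\sum_{i=1}^k(Z_i-\Ex Z_i)\Big|^2\le C\sum_{i=1}^n\|Z_i\|_\alpha^2 .
\end{equation}
We also use Grothendieck's theorem in the following form \citep[Theorem~2.1; the real Grothendieck constant is less than $2$]{Pis12}. Let $(c_{xy})$ be a finite real matrix such that $|\sum c_{xy}u_xv_y|\le\kappa$ whenever all $|u_x|,|v_y|\le1$. Then there are probability vectors $(\mu_x)$ and $(\nu_y)$ such that, for all real $u$ and $v$,
\begin{equation}\label{eq:GT}
\Big|\sum_{x,y}c_{xy}u_xv_y\Big|\le2\kappa\Big(\sum_x\mu_xu_x^2\Big)^{1/2}\Big(\sum_y\nu_yv_y^2\Big)^{1/2}.
\end{equation}

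\begin{lem}[Common exceptional events]\label{lem:GT}
Let $\cA,\cB$ be finite $\sigma$-fields with $\alpha(\cA,\cB)\le\alpha$. Let $\delta>0$ and $\rho=\min(1,8\alpha/\delta)$. There are events $A\in\cA$ and $A'\in\cB$, each of probability at least $1-\delta$, with the following property. If $U$ is $\cA$-measurable and vanishes outside $A$, and $V$ is $\cB$-measurable and vanishes outside $A'$, then
$$
|\Cov(U,V)|\le2\rho^{2\min(1/p,1/p')}\|U\|_p\|V\|_{p'}
$$
for all $p,p'\in(1,\infty)$ with $1/p+1/p'=1$.
\end{lem}

\begin{proof}
Let $x$ and $y$ range over the atoms of positive probability of $\cA$ and $\cB$, and put $c_{xy}=\Pr(x\cap y)-\Pr(x)\Pr(y)$. Since $|\Cov(U,V)|\le4\alpha\|U\|_\infty\|V\|_\infty$, inequality~\eqref{eq:GT} holds with $\kappa=4\alpha$. Let $A$ be the union of the atoms with $\mu_x\le\Pr(x)/\delta$, and define $A'$ in the same way from $(\nu_y)$. Then $\Pr(A^c)\le\delta\sum_x\mu_x=\delta$, and similarly for $A'$.

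If $U$ vanishes outside $A$ and takes the value $u_x$ on $x$, then $\sum_x\mu_xu_x^2\le\|U\|_2^2/\delta$. The same holds for $V$. Together with the Cauchy--Schwarz inequality, this gives $|\Cov(U,V)|\le\rho\|U\|_2\|V\|_2$.

The operator $U\mapsto\1_{A'}\{\Ex(U\1_A\mid\cB)-\Ex(U\1_A)\}$ on $\cA$-measurable variables therefore has norm at most $\rho$ in $L^2$. Its norm is at most $2$ in $L^1$ and in $L^\infty$. By the Riesz--Thorin theorem, its norm in $L^p$ is at most $2\rho^{2\min(1/p,1/p')}$.
\end{proof}

\begin{lem}[One doubling step]\label{lem:double}
Let $U,V$ be as in Lemma~\ref{lem:GT} and nonnegative. Let $q\ge2$ be an integer, and suppose that $\|U\|_q,\|V\|_q\le a$ and $\Ex U,\Ex V\le\mu$. Then
$$
\|U+V\|_q\le2^{1/q}(1+\rho^{2/q})^2a+2^q\mu .
$$
\end{lem}

\begin{proof}
Put $\tau=\rho^{2/q}$ and $\mu'=\min(\mu,a)$, and let $1\le k\le q-1$. Lemma~\ref{lem:GT} with $p=q/k$ gives
$$
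|\Cov(U^k,V^{q-k})|\le2\tau^{\min(k,q-k)}a^q.
$$
By H\"older's inequality, $\Ex U^k\le(\Ex U)^{(q-k)/(q-1)}(\Ex U^q)^{(k-1)/(q-1)}$, and likewise for $V$. Hence
$$
\Ex U^k\,\Ex V^{q-k}\le(\mu')^{q/(q-1)}a^{q(q-2)/(q-1)}\le\mu a^{q-1}.
$$
Let $z=(1+\tau)^q$. The binomial formula yields
$$
\Ex(U+V)^q\le\{2+4(z-1)\}a^q+2^q\mu a^{q-1}\le2z^2a^q+2^q\mu a^{q-1}.
$$
The right side is at most $\{(2z^2)^{1/q}a+2^q\mu\}^q$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:max}]
By rounding the $Y_{i,v}$ towards zero on a fine grid and passing to the limit, we may assume that they take finitely many values. Fix an integer $q\ge4$.

\emph{Blocks.} Cut $\{1,\dots,n\}$ into consecutive blocks of $m$ indices, the last one possibly shorter. By the triangle inequality, it suffices to treat the odd-numbered and the even-numbered blocks separately. Take one of these two families and add empty blocks so that it has $L=2^J$ members, with $L\le3n/m$. Then $\alpha_m\le3/L$.

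Arrange the blocks in their natural order as the leaves of a binary tree. A node $I$ of level $j\in\{0,\dots,J\}$ is the union of $2^j$ consecutive members of the family. Let $\cA_I=\sigma(Y_i:i\in I)$ and
$$
W_{I,v}=\max_{k\le n}\Big|\sum_{i\in I,\,i\le k}(Y_{i,v}-\Ex Y_{i,v})\Big|.
$$
If $I$ has children $I'$ and $I''$, then $W_{I,v}\le W_{I',v}+W_{I'',v}$ and $\alpha(\cA_{I'},\cA_{I''})\le3/L$. By~\eqref{eq:rio}, a node of level $j$ satisfies
$$
\|W_{I,v}\|_2\le\mu_j=2^{j/2}\mu_0,\qquad\text{where }\mu_0=C\sqrt m\,\eps .
$$
For a leaf, $W_{I,v}\le2mB$, so that $\|W_{I,v}\|_q\le a_0=(2mB)^{1-2/q}\mu_0^{2/q}$.

\emph{Pruning.} Apply Lemma~\ref{lem:GT} to each pair of siblings of level $j<J$, with $\delta_j=2^{j/4}/L$ and hence $\rho_j=\min(1,24\cdot2^{-j/4})$. This attaches to every node $I$ other than the root an event $A_I\in\cA_I$, which does not depend on $v$. Define $\tilde W_{I,v}=W_{I,v}$ at the leaves, and recursively
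$$
\tilde W_{I,v}=\min\big(W_{I,v},\ \tilde W_{I',v}\1_{A_{I'}}+\tilde W_{I'',v}\1_{A_{I''}}\big).
$$
Then $\tilde W_{I,v}$ is $\cA_I$-measurable and $0\le\tilde W_{I,v}\le W_{I,v}$. By subadditivity,
$$
W_{I,v}-\tilde W_{I,v}\le\sum_{H\in\{I',I''\}}\big(W_{H,v}-\tilde W_{H,v}+\tilde W_{H,v}\1_{A_H^c}\big).
$$
For the root $R$, it follows by induction that
\begin{equation}\label{eq:prune}
W_{R,v}\le\tilde W_{R,v}+\sum_{I\ne R}\tilde W_{I,v}\1_{A_I^c}.
\end{equation}

\emph{Moments.} By Lemma~\ref{lem:double}, $\|\tilde W_{I,v}\|_q\le a_j$ at level $j$, where
$$
a_{j+1}=2^{1/q}(1+\rho_j^{2/q})^2a_j+2^q\mu_j .
$$
We have $\sum_j\rho_j^{2/q}\le5\sum_j2^{-j/(2q)}\le Cq$. Solving the recursion and using $q\ge4$, we obtain
$$
a_j\le e^{Cq}\Big(2^{j/q}a_0+\sum_{i<j}2^{(j-i)/q}\mu_i\Big)\le e^{Cq}\big(2^{j/q}a_0+2^{j/2}\mu_0\big).
$$

\emph{Conclusion.} At level $j$, $\|\max_v\tilde W_{I,v}\|_q\le N^{1/q}a_j$. There are $2^{J-j}$ nodes of that level, and $2^{J-j}\delta_j^{1-1/q}\le2^{-3j/4}L^{1/q}$. So~\eqref{eq:prune} and H\"older's inequality give
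$$
\Ex\max_vW_{R,v}\le N^{1/q}\Big(a_J+L^{1/q}\sum_{j<J}2^{-3j/4}a_j\Big)\le N^{1/q}e^{Cq}\big(L^{1/q}a_0+\mu_J\big).
$$
Now $L^{1/q}a_0=(2mB)^{1-2/q}\mu_J^{2/q}\le2mB+\mu_J$ and $\mu_J\le C\sqrt n\,\eps$. The choice $q=4+\lceil\sqrt{\log N}\rceil$ completes the proof.
\end{proof}

\section{Proofs of Theorem~\ref{thm:clt}, Corollary~\ref{cor:examples} and Proposition~\ref{prop:boot}}\label{app:clt}

Set $c_0=1/(25K^2)$, with $K$ from Theorem~\ref{thm:max}. The four lemmas below assume the conditions of Theorem~\ref{thm:clt}. Let $m_n$ be the smallest positive integer $m$ with $n\alpha_m\le m$; thus $m_n\le n$. Since $(\alpha_r)$ is nonincreasing and summable, $r\alpha_r\to0$, and consequently $m_n=o(\sqrt n)$.

\begin{lem}[Truncation]\label{lem:trunc}
Let $\eps>0$, $\|f\|_\alpha\le\eps$, $t=2\sqrt n\,\eps/m_n$ and $g=|f|\1(|f|>t)$. Then $\sqrt n\,Pg\le\|g\|_\alpha^2/(2\eps)\le\eps/2$.
\end{lem}

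\begin{proof}
Write $m=m_n$. We claim that $P(|f|>t)\le\alpha_{m-1}$. This is clear for $m=1$. For $m\ge2$, minimality gives $\alpha_{m-1}>(m-1)/n\ge m/(2n)$. If the claim failed, we would have $\eps^2\ge m\alpha_{m-1}t^2>2\eps^2$, which is impossible.

By the claim, each of the first $m$ terms of the series defining $\|g\|_\alpha^2$ equals $Pg^2$. Hence $\|g\|_\alpha^2\ge mPg^2\ge mt\,Pg=2\eps\sqrt n\,Pg$.
\end{proof}

\begin{lem}[Chaining]\label{lem:chain}
For every sufficiently small $\eps_0>0$, there are a map $\pi_0:\FF\to\FF$ with finite range and a sequence $r_n\to0$ with the following property. For all $n$ and all indices $i_1<\dots<i_n$, the seminorm
$$
\Sb(g)=\frac1{\sqrt n}\max_{k\le n}\Big|\sum_{l=1}^k\{g(X_{i_l})-Pg\}\Big|
$$
satisfies $\Ex^*\sup_{f\in\FF}\Sb(f-\pi_0f)\le C\eps_0^{1/2}+r_n$, where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Let $\eps_0\le1/4$ be such that~\eqref{eq:entropy} holds on $(0,\eps_0]$. Put $\eps_k=\eps_0^{2^k}$ and $t_k=2\sqrt n\,\eps_k/m_n$. For each $k\ge0$, fix a minimal cover of $\FF$ by $\eps_k$-brackets, and assign to every $f$ one bracket of the cover that contains it. Let $\mathcal P_k$ be the partition of $\FF$ according to the brackets assigned at levels $0,\dots,k$. These partitions are nested. For $k\ge1$,
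$$
\log|\mathcal P_k|\le c_0\sum_{j\le k}\log^2(1/\eps_j)\le\tfrac{16}3c_0\log^2(1/\eps_{k-1}),
$$
so that $\exp(K\sqrt{\log|\mathcal P_k|})\le\eps_{k-1}^{-1/2}$. Theorem~\ref{thm:max} therefore yields
\begin{equation}\label{eq:finite}
\Ex\max_{g\in\mathcal G}\Sb(g)\le3K\eps_{k-1}^{1/2}
\end{equation}
for any set $\mathcal G$ of at most $|\mathcal P_k|$ functions with $|g|\le t_{k-1}$ and $\|g\|_\alpha\le\eps_{k-1}$.

Choose a representative in each cell of $\mathcal P_k$, and let $\pi_kf$ be that of the cell containing $f$. Let $\Delta_kf$ be the pointwise minimum of the widths $u-l$ of the brackets assigned to $f$ at levels $0,\dots,k$. It depends only on the cell of $f$ in $\mathcal P_k$ and decreases with $k$. Moreover,
$$
\|\Delta_kf\|_\alpha\le\eps_k,\qquad|f-\pi_kf|\le\Delta_kf,\qquad|\pi_kf-\pi_{k-1}f|\le\Delta_{k-1}f .
$$
Choose $k^*\ge1$ with $\sqrt n\,\eps_{k^*}\le\eps_0$. Let $\tau_f(x)$ be the first $k<k^*$ with $\Delta_kf(x)>t_k$, and let $\tau_f(x)=k^*$ if there is none. Then
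\begin{equation}\label{eq:chain}
f-\pi_0f=\sum_{k=1}^{k^*}(\pi_kf-\pi_{k-1}f)\1(\tau_f\ge k)+\sum_{k=0}^{k^*}(f-\pi_kf)\1(\tau_f=k).
\end{equation}

The $k$th term of the first sum ranges over at most $|\mathcal P_k|$ functions. They are bounded by $t_{k-1}$ and have norm at most $\eps_{k-1}$, so~\eqref{eq:finite} applies to them.

The $k$th term of the second sum is bounded in absolute value by $g_{k,f}=\Delta_kf\,\1(\tau_f=k)$. Its seminorm is therefore at most $\Sb(g_{k,f})+2\sqrt n\,Pg_{k,f}$. For $k\ge1$, inequality~\eqref{eq:finite} applies to the functions $g_{k,f}$, because $\Delta_kf\le\Delta_{k-1}f\le t_{k-1}$ on $\{\tau_f=k\}$. In addition, $\sqrt n\,Pg_{k,f}\le\eps_k/2$ for $k<k^*$ by Lemma~\ref{lem:trunc}, and $\sqrt n\,Pg_{k^*,f}\le\sqrt n\,\eps_{k^*}\le\eps_0$.

Since $\sum_k\eps_k^{1/2}\le2\eps_0^{1/2}$, all terms of~\eqref{eq:chain} with $k\ge1$ together contribute at most $C\eps_0^{1/2}$. By Lemma~\ref{lem:trunc}, the term with $k=0$ contributes at most
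$$
\sum_{f\in\pi_0(\FF)}2\sqrt n\,Pg_{0,f}\le\frac1{\eps_0}\sum_{f\in\pi_0(\FF)}\|\Delta_0f\,\1(\Delta_0f>t_0)\|_\alpha^2=:r_n .
$$
As $n\to\infty$, we have $t_0\to\infty$, and $r_n\to0$ by dominated convergence.
\end{proof}

For an array $\xi=(\xi_{i,n})$ independent of $(X_i)$, let
$$
\G_n^\xi(s,f)=\frac1{\sqrt n}\sum_{i=1}^{\ip{ns}}\xi_{i,n}\{f(X_i)-Pf\}.
$$
From now on, constants $C$ may depend on $(\alpha_r)$ and on the moments of the $\xi_{i,n}$.

\begin{lem}[Asymptotic tightness]\label{lem:tight}
If $\sup_{i,n}\Ex|\xi_{i,n}|^3<\infty$, then $\G_n^\xi$ is asymptotically tight in $\ell^\infty([0,1]\times\FF)$.
\end{lem}

\begin{proof}
By~\eqref{eq:rio}, applied conditionally on $\xi$, each $\G_n^\xi(s,f)$ is bounded in $L^2$. By \citet[Theorem~1.5.6]{vdVW96}, it remains to find finite partitions of $[0,1]\times\FF$ on whose cells the oscillation of $\G_n^\xi$ is asymptotically small in probability.

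\emph{Oscillation in $f$.} Write $\xi_{i,n}=\int_0^\infty\{\1(\xi_{i,n}>t)-\1(\xi_{i,n}<-t)\}\,\dd t$. Let $n_t^\pm$ be the number of $i\le n$ with $\pm\xi_{i,n}>t$, so that $\Ex n_t^\pm\le Cn\min(1,t^{-3})$. Conditionally on $\xi$, apply Lemma~\ref{lem:chain} to the corresponding subsequences. There are only finitely many of them, so measurable majorants can be fixed in advance.

Since $r_k\to0$, we have $\sqrt k\,r_k\le\sqrt{k\eps_0}+C(\eps_0)$ for all $k\ge1$. Hence
$$
\Ex^*\sup_{s,f}|\G_n^\xi(s,f-\pi_0f)|\le C\eps_0^{1/2}\sum_\pm\int_0^\infty(\Ex n_t^\pm/n)^{1/2}\,\dd t+\frac{2C(\eps_0)}{\sqrt n}\,\Ex\max_{i\le n}|\xi_{i,n}| .
$$
The integrals are bounded and the last expectation is $O(n^{1/3})$. So the upper limit of the left side is at most $C\eps_0^{1/2}$.

\emph{Oscillation in $s$.} It suffices to consider one function $f$ from the finite range of $\pi_0$. Replace $f$ by $f\1(|f|\le R)$ and $\xi_{i,n}$ by $\xi_{i,n}\1(|\xi_{i,n}|\le R)$. By~\eqref{eq:rio}, the supremum over $s$ of the resulting error has second moment at most
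$$
C\{\|f\1(|f|>R)\|_\alpha^2+\|f\|_\alpha^2/R\},
$$
which is small for large $R$. We may thus assume that, given $\xi$, the summands $Z_i$ are centered, $(\alpha_r)$-mixing and bounded by a constant $B$. For such variables, the Fuk--Nagaev inequality of \citet[Theorem~6.2, with $r=4$]{Rio17} gives
$$
\Pr\Big(\max_{k\le l}\Big|\sum_{i=i_0+1}^{i_0+k}Z_i\Big|\ge4x\Big)\le C_B\Big(\frac{l^2}{x^4}+\frac lx\,\alpha_{\ip{x/(4B)}}\Big).
$$
Cut $[0,1]$ into $J$ equal intervals and take $x=\gamma\sqrt n$. The sum of these bounds over the intervals has upper limit at most $C_B/(J\gamma^4)$, because $r\alpha_r\to0$. This is small for large $J$.
\end{proof}

\begin{lem}[Finite-dimensional convergence]\label{lem:fidi}
The finite-dimensional distributions of $\G_n$ converge to those of $\G$. Under the conditions of Proposition~\ref{prop:boot}, those of $(\G_n,\G_n^{\xi^{(1)}},\dots,\G_n^{\xi^{(M)}})$ converge to those of $M+1$ independent copies of $\G$.
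\end{lem}

\begin{proof}
Functions of finite norm are limits of bounded functions in $\|\cdot\|_\alpha$. By~\eqref{eq:rio} and the continuity of $\Gamma$, it suffices to treat finitely many bounded functions.

The central limit theorem of \citet{Ibr62} applies to bounded stationary sequences with summable strong mixing coefficients. With the Cram\'er--Wold device, it gives the joint limit of the increments of $\G_n$ over one time interval. Increments over disjoint intervals are asymptotically independent, as is seen by deleting $\ip{n^{1/4}}$ terms between them and using $\alpha_r\to0$. This proves the first assertion.

For the second, write a linear combination $\sum_lc_l\G_n^\xi(s_l,f_l)$ as $n^{-1/2}\sum_i\xi_{i,n}y_i$, where
$$
y_i=\sum_lc_l\1(i\le ns_l)\{f_l(X_i)-Pf_l\}.
$$
The $y_i$ are centered and uniformly bounded. Given $(X_i)$, the linear combination has mean zero and variance $v_n=n^{-1}\sum_{i,j}\varphi\{(i-j)/\ell_n\}y_iy_j$. By (M3) and dominated convergence,
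$$
\Ex v_n\to v=\sum_{l,l'}c_lc_{l'}(s_l\wedge s_{l'})\Gamma(f_l,f_{l'}).
$$

To bound $\Var(v_n)$, use
$$
\Cov(y_iy_j,y_ky_l)=\Ex(y_iy_k)\Ex(y_jy_l)+\Ex(y_iy_l)\Ex(y_jy_k)+\mathrm{cum}(y_i,y_j,y_k,y_l)
$$
for $|i-j|,|k-l|\le\ell_n$. The two products contribute $O(\ell_n/n)$. The cumulant is at most $C\alpha_r$ in absolute value, where $r$ is the largest gap between the four indices in increasing order. The other two gaps are at most $\ell_n$, so each value of $r$ corresponds to $O(n\ell_n^2)$ quadruples. Hence $\Var(v_n)=O(\ell_n^2/n)\to0$, and $v_n\to v$ in probability.

By (M2), a joint cumulant of multipliers vanishes unless all gaps between their indices are at most $\ell_n$. By (M1), the conditional cumulant of order $p$ of the linear combination is therefore
$$
O(n^{1-p/2}\ell_n^{p-1})=O(n^{1/2-(p-1)\eta}).
$$
This tends to zero for all large $p$. By \citet[Theorem~1]{Jan88}, convergence of the first two cumulants, together with convergence to zero of all cumulants beyond some order, implies convergence to the corresponding normal law. Applying this along subsequences on which $v_n\to v$ almost surely, we find that the conditional characteristic function converges in probability to that of $N(0,v)$.

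Given $(X_i)$, the $M$ replicates are independent and $\G_n$ is fixed. The joint characteristic function thus converges to the product of the limits.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:clt}]
Combine Lemma~\ref{lem:tight} for $\xi_{i,n}=1$ with the first assertion of Lemma~\ref{lem:fidi}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:examples}]
Under (i), choose $q\in(2,p)$ with $b(1-2/q)>1$. H\"older's inequality gives $\|g\|_\alpha^2\le\|g\|_q^2\sum_r\alpha_r^{1-2/q}$, and the series is finite. Brackets may be taken within $[-F,F]$. Their widths $\Delta$ then satisfy $\|\Delta\|_q\le\|\Delta\|_1^\gamma\|2F\|_p^{1-\gamma}$ for some $\gamma=\gamma(p,q)>0$. The entropy in~\eqref{eq:entropy} is therefore $o\{\log^2(1/\eps)\}$.

Under (ii), use the $O(\eps^{-d})$ brackets $[f_\vartheta-\eps F,f_\vartheta+\eps F]$, with $\vartheta$ in an $\eps$-net of $\Theta$.
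\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:boot}]
Lemmas~\ref{lem:tight} and~\ref{lem:fidi} give the assertion with $\G_n^{\xi^{(j)}}$ in place of $\hat\G_n^{(j)}$. The difference between these two processes is $\G_n(1,f)\,n^{-1}\sum_{i\le ns}\xi_{i,n}^{(j)}$, and $\sup_f|\G_n(1,f)|=O_{\Pr}(1)$. Split the multipliers into $\ip{\ell_n}+1$ subsequences of independent variables. Doob's inequality then gives $\Ex\max_{k\le n}|\sum_{i\le k}\xi_{i,n}^{(j)}|=O(\sqrt{n\ell_n})=o(n)$.
\end{proof}

\section{Proofs of Propositions~\ref{prop:log2} and~\ref{prop:vc}}\label{app:counter}

Let $\rho(\cA,\cB)$ be the supremum of the correlations between square integrable $\cA$-measurable and $\cB$-measurable variables. Then $\alpha(\cA,\cB)\le\rho(\cA,\cB)/4$. We use the theorem of Cs\'aki and Fischer \citep[see][Section~6]{Bra05}: if countably many $\sigma$-fields $\cA_k\vee\cB_k$ are independent, then
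\begin{equation}\label{eq:CF}
\rho\Big(\bigvee_k\cA_k,\bigvee_k\cB_k\Big)=\sup_k\rho(\cA_k,\cB_k).
\end{equation}

\begin{proof}[\bf Proof of Proposition~\ref{prop:log2}]
\emph{A random interval.} Let $\kappa=(2b+2)/\log2$. For $n\ge2$, put
$$
p_n(L)=n^{-b-2}\exp(-\kappa\log^2L),\qquad1\le L\le n .
$$
Let $I$ be the random subset of $\{1,\dots,n\}$ that equals each integer interval of length $L\ge1$ with probability $p_n(L)$, and is empty otherwise. Then $\Pr(I\ne\emptyset)\le n^{-b}\le1/4$. For $c\in\Z$ and $r\ge1$, set $I^-=I\cap(-\infty,c]$ and $I^+=I\cap[c+r,\infty)$. We claim that
\begin{equation}\label{eq:gadget}
\rho\{\sigma(I^-),\sigma(I^+)\}\le2r^{-b}.
\end{equation}

We may assume that $1\le c<c+r\le n$, since otherwise one of the two sets is always empty. Let $U$ be a function of $I^-$ and $V$ a function of $I^+$. After subtracting constants, both vanish at the empty set. Then $UV\ne0$ is possible only if $I=[c-x+1,c+r+y-1]$ for some $x,y\ge1$. This interval has length $L=x+y+r-1$. The corresponding values of $I^-$ and $I^+$ have probabilities at least $p_n(x)$ and $p_n(y)$. By the Cauchy--Schwarz inequality,
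$$
|\Ex UV|^2\le\|U\|_2^2\|V\|_2^2\sum_{x,y}\frac{p_n(L)^2}{p_n(x)p_n(y)} .
$$
Since $\max(x,y)\le L$ and $1\le\min(x,y)\le L/2$, each summand is at most
$$
\exp\{-\kappa\log^2L+\kappa\log^2(L/2)\}\le L^{-\kappa\log2}=L^{-2b-2}.
$$
At most $L$ pairs $(x,y)$ give the same $L$. The sum is thus at most $\sum_{L>r}L^{-2b-1}\le r^{-2b}/4$. Also, $|\Ex U|\le n^{-b/2}\|U\|_2$, whence $\Var(U)\ge\frac34\|U\|_2^2$, and likewise for $V$. The correlation of $U$ and $V$ is therefore at most $\frac43(r^{-b}/2+n^{-b})\le2r^{-b}$, which proves~\eqref{eq:gadget}.

\emph{The sequence and the class.} Let $N_n=\lceil1/p_n(n)\rceil$, so that $\log N_n=O(\log^2n)$. Take independent sets $I_{n,v,t}$ for $n\ge2$, $v\le N_n$ and $t\in\Z$, each distributed as the above $I$ for that $n$. Let $X_i$ be the point of a countable product of copies of $\{0,1\}$ with coordinates
$$
X_{i,n,v}=\1\Big\{i\in\bigcup_{t\in\Z}(t+I_{n,v,t})\Big\}.
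$$
This sequence is strictly stationary. By~\eqref{eq:CF} and~\eqref{eq:gadget}, its strong mixing coefficient at lag $r$ is at most $r^{-b}/2$.

Let $\FF$ consist of the functions $x\mapsto n^{-1/4}x_{n,v}$. Those with $n\ge\eps^{-4}$ lie in the bracket $[0,\eps]$. The others number $\sum_{n<\eps^{-4}}N_n=\exp[O\{\log^2(1/\eps)\}]$. This gives the entropy bound.

Finally, $\Ex X_{i,n,v}\le n\cdot n^{-b}\le1/2$. With probability at least $1-e^{-1}$, some $v\le N_n$ has $I_{n,v,0}=\{1,\dots,n\}$. For this $v$, we have $X_{i,n,v}=1$ for $1\le i\le n$, so the corresponding function satisfies $\G_n(1,f)\ge n^{1/4}/2$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:vc}]
Choose increasing integers $n_j\ge2^{j+4}$, $j\ge1$, with $c_{n_j}\le2^{-j-2}$. By \citet{LPS88}, there are arbitrarily large $d$ for which finite $d$-regular graphs of arbitrarily large girth exist whose adjacency eigenvalues, apart from the simple eigenvalue $d$, are at most $2\sqrt{d-1}$ in absolute value. For each $j$, take such a graph with degree $d_j\ge\max(4n_j,4/\lambda^2)$ and girth at least $2n_j$. Let the vertex sets $V_j$ be disjoint, and note that $|V_j|>4n_j$.

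Let $(Z_i^{(j)})_{i\in\Z}$ be independent stationary simple random walks on these graphs. By the Markov property and the eigenvalue bound, each has maximal correlation at most $\lambda^r$ at lag $r$. Let $(J_i)$ be an i.i.d.\ sequence, independent of the walks, with $\Pr(J_i=j)=2^{-j}$. Put $X_i=Z_i^{(J_i)}$. By~\eqref{eq:CF}, this stationary sequence has strong mixing coefficients at most $\lambda^r$.

Let $\mathcal C$ consist, for all $j$, of the vertex sets of the paths with $n_j$ vertices in the $j$th graph. Three points shattered by $\mathcal C$ would lie on one such path, say in the order $x,y,z$. By the girth condition, there is only one path from $x$ to $z$ with fewer than $n_j$ edges. Every member of $\mathcal C$ that contains $x$ and $z$ therefore contains $y$. So the VC dimension is at most $2$.

Let $n=n_j$. With probability at least $1-n_j/d_j\ge3/4$, the walk $Z_1^{(j)},\dots,Z_n^{(j)}$ never backtracks, and it then traces a set $C\in\mathcal C$. By Chebyshev's inequality, with probability at least $3/4$, we have $J_i=j$ for at least $2^{-j-1}n$ indices $i\le n$. On the intersection of these events,
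$$
P_n(C)-P(C)\ge2^{-j-1}-2^{-j}n_j/|V_j|\ge2^{-j-2}\ge c_n .\qedhere
$$
\end{proof}

\section{Proof of Proposition~\ref{prop:U}}\label{app:U}

\begin{proof}[\bf Proof of Proposition~\ref{prop:U}]
Let $\MM$ be the subspace of $\ell^\infty([0,1]\times\FF)$ of all maps $z(s,f)=\int f\,\dd\mu_s$, where the $\mu_s$ are signed measures of uniformly bounded total variation. Let $|z|_\MM$ be the infimum of these bounds over all such representations. The processes $\G_n$ and $\hat\G_n^{(j)}$ take values in $\MM$. By the portmanteau theorem, their limits lie in the closure $\overline\MM$ almost surely.

For $z\in\MM$ and a finite signed measure $\nu$, put
$$
T_\nu z(s,h)=\int z\{s,h(\cdot,y)\}\,\dd\nu(y).
$$
The linear map $T_P$ has norm at most one, so it extends continuously to $\overline\MM$. Define also
$$
p_\delta(z)=\inf_{z'\in\MM}\{2\|z-z'\|_\infty+\delta|z'|_\MM\},\qquad\delta>0.
$$
This function is Lipschitz in $z$, and it decreases to zero as $\delta\downarrow0$ when $z\in\overline\MM$. By Proposition~\ref{prop:boot} and the continuous mapping theorem, $p_{\delta_n}(\G_n)$ and $p_{\delta_n}(\hat\G_n^{(j)})$ are $o_{\Pr}(1)$ whenever $\delta_n=o_{\Pr}(1)$.

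Suppose that $\nu$ has total variation at most $2$ and $\sup_{f\in\FF}|\nu f|\le\delta$. For $z'\in\MM$, Fubini's theorem and the symmetry of $h$ give $\|T_\nu z'\|_\infty\le\delta|z'|_\MM$. Hence
\begin{equation}\label{eq:Kfun}
\|T_\nu z\|_\infty\le p_\delta(z),\qquad z\in\MM.
\end{equation}

Since the kernels are uniformly bounded, $U_{h,1:k}=\iint h\,\dd P_k\,\dd P_k+O(1/k)$ uniformly. With $k=\ip{ns}\ge1$, it follows that
$$
\U_n(s,h)=2T_P\G_n(s,h)+T_{P_k-P}\G_n(s,h)+O(n^{-1/2}).
$$
Fix $\gamma>0$. Uniformly in $s\ge\gamma$, we have $\sup_f|P_kf-Pf|=O_{\Pr}(n^{-1/2})$, so the middle term is $o_{\Pr}(1)$ by~\eqref{eq:Kfun}. For $s<\gamma$, it is at most $2\sqrt\gamma\,\|\G_{\ip{n\gamma}}\|_\infty$ in absolute value. Letting $\gamma\to0$, we obtain $\U_n=2T_P\G_n+o_{\Pr}(1)$ uniformly. In the same way,
$$
\hat\U_n^{(j)}=2T_{P_n}\hat\G_n^{(j)}+O\Big(n^{-3/2}\sum_{i\le n}|\xi_{i,n}^{(j)}|\Big)=2T_P\hat\G_n^{(j)}+o_{\Pr}(1).
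$$
The joint convergence now follows from Proposition~\ref{prop:boot} and the continuous mapping theorem. Since $T_P\G_n(s,h)=\G_n(s,h_1)$, Theorem~\ref{thm:clt} applied to finitely many functions $h_1$ identifies the limit.

Finally, apply the argument used for $\U_n$ to $\G_n(1,\cdot)-\G_n(s,\cdot)$ and the empirical measure of $X_{k+1},\dots,X_n$, treating $s>1-\gamma$ separately by stationarity. This gives, uniformly in $h$ and $k\le n-2$,
$$
\frac{n-k}{\sqrt n}(U_{h,k+1:n}-\theta_h)=2\{\G_n(1,h_1)-\G_n(s,h_1)\}+o_{\Pr}(1).
$$
Substituting both expansions into $\D_n$ yields $\D_n(s,h)=2\G_n(s,h_1)-2s\,\G_n(1,h_1)+o_{\Pr}(1)$. This also holds for $k\le1$ and $k\ge n-1$, where both sides are $o_{\Pr}(1)$. The last assertion follows.
\end{proof}

\end{document}
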